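\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title{Hyperbolic groupoids: distortion and growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\G}{\mathfrak{G}}
\newcommand{\pG}{\widetilde{\G}}
\newcommand{\half}{\overline{\G_x^{X}}}
\newcommand{\coc}{\nu}
\newcommand{\arr}{\longrightarrow}
\newcommand{\be}{\mathsf{o}}
\newcommand{\en}{\mathsf{t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{examp}{Example}[section]

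\begin{document}

\begin{abstract}
We find the optimal distortion bound for uniqueness of the conformal measure of a continuous Busemann cocycle on a minimal hyperbolic groupoid. If the distortion is bounded, then the measure is unique and growth of the Cayley graphs obeys an exact asymptotic formula. If it is allowed to grow, however slowly, then every metrizable Choquet simplex appears as the set of conformal measures. We also show that the Ruelle operator of a potential satisfying Bowen's condition has a continuous eigenfunction.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Hyperbolic groupoids, defined by V.~Nekrashevych in~\cite{nek:duality}, give a common language for boundary actions of Gromov hyperbolic groups, expanding coverings, and holonomies of Smale spaces and Anosov flows. Their measure theory was developed in~\cite{nek:measure}. It is proved there that a H\"older continuous Busemann cocycle $\coc$ on a minimal hyperbolic groupoid has, up to scaling, exactly one \emph{conformal measure}, that is, a measure $\mu$ that every germ $g$ multiplies by $e^{-\beta\coc(g)}$. It is also proved that the number of vertices of level about $n$ in a cone of a Cayley graph lies between two constant multiples of $e^{\beta n}$.

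Here we determine what happens without the H\"older condition, and replace the growth estimate by an asymptotic formula. Existence of $\mu$ and uniqueness of $\beta$ need nothing but continuity (Theorem~\ref{th:existence}). The rest depends on the \emph{distortion} $D(n)$, the largest oscillation of $\coc$ on a composition of at most $n$ contracting generators. Continuity gives only $D(n)=o(n)$, while the H\"older or the Dini condition makes $D(n)$ bounded.

If the distortion is bounded, then $\mu$ is unique, and the vertices of the Cayley graph equidistribute simultaneously on its boundary and on the unit space (Theorem~\ref{th:main}). For a non-arithmetic cocycle this gives
\[\#\{g\in C\;:\;\en(g)\in W,\ \coc(g)\le R\}\sim\frac{\mu_x(C)\mu(W)}{\beta}\,e^{\beta R}.\]
Here $C$ is a compact part of the completed Cayley graph based at $x$, $\en(g)$ is the target of the germ $g$, and $\mu_x$ is the Patterson-Sullivan measure on the boundary. The arithmetic case is treated as well.

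No weaker bound on $D(n)$ is sufficient, on any of the groupoids to which this theorem applies. Take a Busemann cocycle of bounded distortion, a function $\varpi(n)$ increasing to infinity as slowly as we wish, and a metrizable Choquet simplex $\Delta$. Then the cocycle can be perturbed, keeping its periods and its exponent, so that $D(n)\le\varpi(n)+O(1)$ and the set of normalized conformal measures is $\Delta$ (Theorem~\ref{th:simplex}). Even the two-sided growth estimate fails for some such perturbations (Proposition~\ref{pr:nogrowth}).

For an expanding covering, bounded distortion is the condition of R.~Bowen~\cite{bowen}. Uniqueness of the conformal measure in that case is due to P.~Walters~\cite{walters:bowen}; see~\cite{kumjianrenault} for the groupoid formulation. Walters obtained a bounded measurable eigenfunction of the Ruelle operator. Its continuity was known under a strictly stronger hypothesis~\cite{walters:expand,walters:natural}, and A.~Johansson, A.~\"Oberg, and M.~Pollicott~\cite{jop} record the question whether Bowen's condition is enough. We show that it is (Corollary~\ref{cor:walters}).

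Asymptotic counting goes back to G.~Margulis. The results closest to ours are those of S.~Lalley~\cite{lalley} for H\"older functions on shifts of finite type, T.~Roblin~\cite{roblin} for CAT($-1$) spaces, and S.~Cantrell~\cite{cantrell} for strongly hyperbolic metrics on groups. As far as we know, our formula is new for general hyperbolic groupoids even in the H\"older case, and for Bowen's class even on the full shift.

Continuous potentials on shifts with several conformal measures are well known, see~\cite{bramsonkalikow,thomsen}. On the other hand, R.~Pavlov~\cite{pavlov} proved that the \emph{equilibrium state} stays unique as long as $D(n)=o(\ln n)$. Theorem~\ref{th:simplex} shows that conformal measures have no such margin. Our optimality statement concerns the rate of growth of $D(n)$. An individual cocycle of unbounded distortion may still have a unique conformal measure (see~\cite{berbee}), and we do not determine the optimal modulus of continuity.

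\subsection*{Overview of the paper}

Section~\ref{s:hyp} contains the definitions. In Section~\ref{s:conformal} we replace the groupoid by a finite system of contractions with Lipschitz weights, which takes the place of a Markov partition. We then construct conformal measures by the method of S.~Patterson~\cite{patterson}.

Section~\ref{s:bounded} shows that bounded distortion forces continuity of the eigenfunction of the transfer operator, and continuity in total variation of the associated measures on paths. We use upper and lower relaxed limits, as in~\cite{barlesperthame}, and a maximum principle similar to the one behind rigidity of coboundaries (compare~\cite{quas}).

In Section~\ref{s:growth} we deduce a renewal theorem, along the lines of H.~Kesten's theorem for Markov chains~\cite{kesten}. It implies both uniqueness and the asymptotic formula.

The examples of Section~\ref{s:unbounded} are infinite sums of coboundaries of almost invariant functions. Consecutive terms are coupled, somewhat as consecutive scales are in~\cite{bramsonkalikow}. The simplex is prescribed through an inverse limit, as is customary for simplices of invariant measures~\cite{downarowicz}.

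The growth estimates of~\cite{nek:measure} are stated for quasi-cocycles, which we do not consider. Their proof passes through a uniform distortion bound. Proposition~\ref{pr:nogrowth} shows that continuity and positivity on the generators do not imply such a bound, so we treat it as a hypothesis. No theorem of~\cite{nek:measure} is used in our proofs.

\section{Hyperbolic groupoids}
\label{s:hyp}

\subsection{Definitions}

Let $\pG$ be a pseudogroup acting on a locally compact metrizable space $\G^{(0)}$, and let $\G$ be its groupoid of germs. A germ $g=(F,x)$ has origin $\be(g)=x$ and target $\en(g)=F(x)$. In a product the right factor acts first. We identify $F\in\pG$ with the open set of its germs, so that $\be(F)$ and $\en(F)$ are its domain and range, and we write $Fg$ for $(F,\en(g))g$. The set of germs with origin $x$ is $\G_x$, its subset of germs with target in $A$ is $\G_x^A$, and $\G|_A$ consists of the germs with both ends in $A$. The groupoid is \emph{minimal} if all its orbits are dense.

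\begin{defi}[\cite{nek:duality,nek:measure}]
The groupoid $\G$ is \emph{hyperbolic} if there are a compact set $X\subset\G^{(0)}$ whose interior meets every orbit, a compact set $S\subset\G|_X$ with $\be(S)=\en(S)=X$, and a metric on a neighborhood of $X$ with the following properties.
\begin{enumerate}
\item Every element of $\G|_X$ has a neighborhood in $\G|_X$ consisting of products of boundedly many elements of $S\cup S^{-1}$.
\item Elements of $\pG$ are locally Lipschitz, and elements of $S$ are germs of contractions with a common constant less than $1$.
\item The \emph{Cayley graphs} $\G(x,S)$, $x\in X$, with vertex set $\G_x^X$ and edges $\{g,sg\}$, $s\in S$, are $\delta$-hyperbolic with a common $\delta$.
\item The paths $g,s_1^{-1}g,s_2^{-1}s_1^{-1}g,\ldots$, $s_i\in S$, are quasi-geodesics with common constants, and in each graph $\G(x,S)$ they all converge to the same boundary point $\omega_x$.
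\end{enumerate}
\end{defi}

Throughout the paper $\G$ is a minimal hyperbolic groupoid. We restrict it to a relatively compact open neighborhood of $X$, which gives an equivalent groupoid. So the metric $|x-y|$ is defined everywhere, and $\G$ is $\sigma$-compact. Let $O$ be the interior of $X$ and let $Y$ be the closure of $O$. We fix a Lipschitz function $a\ge0$ on $\G^{(0)}$ with $\{a>0\}=O$. The letter $c$ stands for positive constants that may change from line to line.

Minimality will often be used in the following form.
\begin{itemize}
\item[(M)] If $K\subset\G^{(0)}$ is compact and $W$ is open and non-empty, then there is a compact set $Q\subset\G$ with $\be(Q)\supset K$ and $\en(Q)\subset W$.
\end{itemize}

\subsection{Cocycles and measures}

A \emph{cocycle} will always be a continuous homomorphism $\coc:\G\arr\R$. Its \emph{periods} are its values on the germs $g$ with $\be(g)=\en(g)$. We call $\coc$ a \emph{Busemann cocycle} if it is positive on $S^n$ for some $n$. Equivalently, the minimum of $\coc$ on $S^n$ grows linearly with $n$. The continuous Busemann cocycles of~\cite{nek:measure} are of this kind.

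A \emph{contracting family} is a finite set of contractions $F\in\pG$, each of which is the restriction of an element of $\pG$ to a relatively compact subset of its domain.

\begin{defi}
The \emph{distortion} $D(n)$ of $\coc$ on a contracting family is the supremum of $|\coc(U,x)-\coc(U,y)|$ over all compositions $U$ of at most $n$ members of the family and all $x,y\in\be(U)$. The cocycle has \emph{bounded distortion} if $D(n)$ is bounded for every contracting family.
\end{defi}

Let $\lambda<1$ be a common contraction constant of the family, and let $m$ be a common modulus of continuity of the functions $\coc(F,\cdot)$. Then $D(n)\le\sum_{j<n}m(c\lambda^j)$. Hence $D(n)=o(n)$ for every cocycle, and H\"older or Dini continuous cocycles have bounded distortion.

\begin{defi}
A non-zero Radon measure $\mu$ on $\G^{(0)}$ is \emph{conformal of exponent $\beta\in\R$} for $\coc$ if
\[\mu(F(A))=\int_Ae^{-\beta\coc(F,x)}\,d\mu(x)\]
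for all $F\in\pG$ and all Borel sets $A\subset\be(F)$. It is \emph{normalized} if $\int a\,d\mu=1$.
\end{defi}

By minimality, conformal measures have full support. A conformal measure of $\G|_O$ extends in a unique way to a conformal measure of $\G$: we transport it by elements of $\pG$ using the displayed formula, and the cocycle identity makes the results agree on overlaps. In particular, $\mu$ is determined by the measure $a\mu$ on $Y$.

\begin{lemma}
\label{lem:compact}
Let cocycles $\coc_n$ converge to $\coc$ uniformly on compact sets, and let $\mu_n$ be normalized conformal measures of exponent $\beta$ for $\coc_n$. Then a subsequence of $\mu_n$ converges vaguely to a normalized conformal measure of exponent $\beta$ for $\coc$.
\end{lemma}

\begin{proof}
Applying (M) to a set $W=\{a>c\}$ we see that the measures $\mu_n$ are uniformly bounded on every compact set. Conformality and normalization pass to vague limits.
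\end{proof}

\subsection{Cayley graphs}

The Cayley graphs have uniformly bounded degrees, since $S$ is covered by finitely many elements of $\pG$. Fix $x\in X$ and let $|g|$ be the distance from a vertex $g$ to the unit $x$. We have $|\coc(g)|\le c|g|$. Let $d$ be a visual metric on the Gromov compactification of $\G_x^X$, so that $d(g,h)\le ce^{-\alpha_0(g,h)}$ for some $\alpha_0>0$, where $(g,h)$ is the Gromov product based at $x$ (see~\cite[Sections~1.1, 1.2]{nek:duality}). We denote by $\half$ the compactification with $\omega_x$ removed, and put $\partial\G_x=\half\setminus\G_x^X$.

\begin{lemma}
\label{lem:cayley}
Let $\coc$ be a Busemann cocycle. There is $\alpha>0$ such that the following holds for all compact sets $Q\subset\G$ and $C\subset\half$.
\begin{enumerate}
\item If $q\in Q$ and $g,qg$ are vertices, then $d(g,qg)\le ce^{-\alpha|\coc(g)|}$. The vertices $qg$ with $g\in C$ lie in a compact subset of $\half$.
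\item $\coc(g)\ge c^{-1}|g|-c$ for all vertices $g\in C$.
\end{enumerate}
Moreover, $\partial\G_x$ is not empty.
\end{lemma}

\begin{proof}
Word length is bounded on $Q\cap\G|_X$. Hence $d(g,qg)\le ce^{-\alpha_0|g|}$, which gives (1).

The Gromov products of the points of $C$ with $\omega_x$ are bounded. By stability of quasi-geodesics, a path $g,s_1^{-1}g,\ldots$ starting in $C$ passes at a bounded distance from $x$. So $g=s_1\cdots s_nq$ with $|q|$ bounded, and (2) follows.

Finally, $\coc$ grows linearly along a path $x,s_1,s_2s_1,\ldots$, so the path is a quasi-geodesic. Its limit is not $\omega_x$, because $\coc$ is bounded from above at a bounded distance from a path $x,s_1^{-1},s_2^{-1}s_1^{-1},\ldots$.
\end{proof}

\section{Conformal measures}
\label{s:conformal}

In this section $\coc$ is an arbitrary Busemann cocycle.

\subsection{The transfer operator}

\begin{proposition}
\label{pr:system}
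There exist a contracting family $\{F_i\}_{i\in I}$ with $\coc(F_i,\cdot)\ge1$, and Lipschitz functions $k_i,p_i\ge0$ on $\G^{(0)}$ with compact supports contained in $\be(F_i)$ and $\en(F_i)$, respectively, with the following properties. Call a germ $(F_i,x)$ \emph{admissible} if $x\in Y$ and $k_i(x)>0$.
\begin{enumerate}
\item We have $\sum_ip_i\le1$, with equality on $Y$, and for $x\in\be(F_i)$
\[a(x)k_i(x)=a(F_ix)p_i(F_ix),\qquad k_i(x)\le c\,a(F_ix).\]
In particular, admissible germs have targets in $O$.
\item For every $x\in Y$ and every non-empty open $W\subset O$, some product of admissible germs has origin $x$ and target in $W$.
\item The admissible germs generate $\G|_Y$.
\item Some composition of the maps $F_i$ sends a closed ball $B\subset O$ into itself.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\fC$ be the open set of germs of $1/2$-contractions on which $\coc>1$. If $Q\subset\G$ is compact, then $QS^nQ\subset\fC$ for all large $n$. Together with (M) and $\be(S)=\en(S)=X$ this gives the following.
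\begin{itemize}
\item[(a)] Every point of $Y$ is the target of an element of $\fC$ with origin in $O$.
\item[(b)] Every point of $Y$ is the origin of an element of $\fC$ with target in any given non-empty open set.
\item[(c)] Every element of $\G|_Y$ is equal to $e^{-1}e'$, where $e,e'\in\fC$ have targets in $O$.
\end{itemize}
We choose, in three steps, finitely many pairs $(F_i,b_i)$. Here $F_i\subset\fC$ is a $1/2$-contraction with small domain, and $b_i\ge0$ is a Lipschitz function with compact support in $\be(F_i)$. Call $(F_i,x)$ \emph{marked} if $b_i(x)>0$ and $F_ix\in O$. Marked germs form an open set.

First, by (a) and compactness, we choose pairs so that $\sum_i(ab_i)(F_i^{-1}y)>0$ for all $y\in Y$. By uniform continuity there is $\epsilon>0$ such that every $y\in Y$ is equal to $F_iz$, where $ab_i>0$ on the closed ball $B(z,\epsilon)$. Call such points $z$ \emph{centers}.

Second, we cover the set of centers by finitely many balls of radius $\epsilon/4$ around centers. Using (b), we add pairs so that marked germs lead from every point of $Y$ into each of these balls.

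Third, $\G|_Y$ is generated by the compact set $QSQ^{-1}\cap\G|_Y$, where $Q$ is the union of $X$ and a set given by (M) for $K=X$ and $W=O$. Using (c), we add pairs so that every element of this generating set is $e^{-1}e'$ with $e,e'$ marked.

Now let $Z(y)=\sum_i(ab_i)(F_i^{-1}y)$, where the sum is over all chosen pairs, and let $Z_0=\max(Z,\min_YZ)$. Put
\[p_i(y)=\frac{(ab_i)(F_i^{-1}y)}{Z_0(y)},\qquad k_i(x)=\frac{b_i(x)a(F_ix)}{Z_0(F_ix)}.\]
The admissible germs are exactly the marked germs with origin in $Y$, so (1) and (3) hold.

For (2), take $z_0\in W$ and choose centers $z_1,z_2,\ldots$ with $z_{j-1}=F_{i_j}z_j$, as in the first step. If $n$ is large, then $F_{i_1}\cdots F_{i_n}$ maps $B(z_n,\epsilon)$ into $W$, and its germs on this ball are products of admissible germs. By the second step the ball can be reached from $x$. For (4), choose $1\le l<n$ with $|z_l-z_n|<\epsilon/2$. Then $F_{i_{l+1}}\cdots F_{i_n}$ maps $B(z_n,\epsilon)$ into itself.
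\end{proof}

We fix such a system. From now on $\lambda<1$ is its contraction constant and $D(n)$ is the distortion of $\coc$ on it. By (2) we have the following principle.
\begin{itemize}
\item[(I)] If a non-empty closed subset of $Y$ contains the target of every admissible germ whose origin it contains, then it is equal to $Y$.
\end{itemize}

For a word $w=i_1\ldots i_n$ and $x\in Y$ write $F_w=F_{i_n}\cdots F_{i_1}$ and $x_j=F_{i_j}\cdots F_{i_1}x$. Given $\beta\in\R$, put
\[\coc_w(x)=\coc(F_w,x),\qquad k_w(x)=\prod_{j=1}^nk_{i_j}(x_{j-1}),\qquad\ell_w(x)=k_w(x)e^{-\beta\coc_w(x)}.\]
We set $k_w(x)=\ell_w(x)=0$ if $F_wx$ is not defined, and terms of weight zero are omitted from all sums. The \emph{transfer operator} $L=L_\beta$ on $C(Y)$ is
\[L\phi(x)=\sum_{i\in I}\ell_i(x)\phi(F_ix),\qquad\text{so that}\qquad L^n\phi(x)=\sum_{|w|=n}\ell_w(x)\phi(F_wx).\]

\begin{proposition}
\label{pr:upper}
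Let $\mu$ be a conformal measure of exponent $\beta$. Then $\beta>0$, $\mu$ has no atoms, and
\begin{equation}\label{eq:upper}
\int L\phi\cdot a\,d\mu=\int\phi\, a\,d\mu,\qquad 1\le\|L^n1\|_\infty\le ce^{\beta D(n)}
\end{equation}
for all $\phi\in C(Y)$ and all $n$.
\end{proposition}

\begin{proof}
Let $U$ be the composition in Proposition~\ref{pr:system}(4), and let $z\in B$ be its fixed point. The point $z$ is not isolated, since otherwise $(U,z)$ would be a unit, whereas $\coc(U,z)\ge1$. If $\beta\le0$, then $\mu(U^nB)\ge\mu(B)$ for all $n$. Hence $\mu(B\setminus\{z\})=0$, which contradicts full support. So $\beta>0$. An atom at $y\in X$ would produce atoms of unbounded mass at the origins of the elements of $S^n$ with target $y$, which is impossible as $\mu(X)<\infty$.

The equality in~\eqref{eq:upper} follows from Proposition~\ref{pr:system}(1) by the change of variables $y=F_ix$. It implies the lower bound.

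For the upper bound, choose $\epsilon$ so that $\be(F_i)$ contains the $\epsilon$-neighborhood of $\supp k_i$ for every $i$. Let $x\in Y$, and let $B'$ be the open $\epsilon$-ball around $x$. Its measure is bounded below uniformly in $x$. If $k_w(x)>0$ and $|w|=n\geq1$, then $F_w$ is defined on $B'$ and $e^{-\beta\coc_w(x)}\le ce^{\beta D(n)}\mu(F_wB')$. Therefore
\[L^n1(x)\le ce^{\beta D(n)}\int\sum_{|w|=n,\ y\in F_wB'}k_w(x)\,d\mu(y).\]
The integrand vanishes outside the relatively compact set $\bigcup_i\en(F_i)$, so it is enough to bound it uniformly. For $y\in F_wB'$ put $y_n=y$ and $y_{j-1}=F_{i_j}^{-1}y_j$. Then $|x_j-y_j|\le\lambda^j\epsilon$, and by Proposition~\ref{pr:system}(1)
\[k_w(x)=\frac{k_{i_1}(x)}{a(x_1)}\,a(x_n)\prod_{j=2}^np_{i_j}(x_j)\le c\prod_{j=2}^n\bigl(p_{i_j}(y_j)+c\lambda^j\bigr).\]
The point $y_j$ depends only on $y$ and $i_{j+1},\ldots,i_n$. Summing successively over $i_1,i_2,\ldots,i_n$, we get at most $c|I|\prod_{j\ge2}(1+c|I|\lambda^j)<\infty$.
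\end{proof}

\subsection{Existence}

\begin{theorem}
\label{th:existence}
For every Busemann cocycle $\coc$ there is exactly one number $\beta$ for which a conformal measure exists. It is positive, and it is the critical exponent of the series
\[\sum_{g\in C\cap\G_x}e^{-s\coc(g)}\]
for every $x\in X$ and every compact neighborhood $C\subset\half$ of a point of $\partial\G_x$. The set $\M(\coc)$ of normalized conformal measures is a metrizable Choquet simplex.
\end{theorem}

\begin{proof}
Suppose that $\beta<\beta'$ are exponents of conformal measures. Since $\coc_w\ge|w|$, the estimates~\eqref{eq:upper} give
\[1\le\|L_{\beta'}^n1\|_\infty\le e^{-(\beta'-\beta)n}\|L_\beta^n1\|_\infty\le ce^{-(\beta'-\beta)n+\beta D(n)}.\]
This contradicts $D(n)=o(n)$.

Let $f_0:\half\arr[0,1]$ be a Lipschitz function with compact support that does not vanish identically on $\partial\G_x$. By Lemma~\ref{lem:cayley}(2) and boundedness of degrees, the sum of $e^{-s_0\coc(g)}$ over the vertices in $\supp f_0$ is finite for some $s_0$. Put $f=f_0^N$, where $N\alpha/2\ge s_0+1$, and let $\beta\in[0,\infty)$ be the critical exponent of $\sum_gf(g)e^{-s\coc(g)}$. We construct a conformal measure of exponent $\beta$.

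By Patterson's lemma~\cite[Lemma~3.1]{patterson} there is a non-decreasing function $\kappa\ge1$ such that $\kappa(t+r)/\kappa(t)\to1$ as $t\to\infty$, uniformly for bounded $r$, and
\[\mathcal{P}(s)=\sum_{g\in\G_x^X}f(g)\kappa(\coc(g))e^{-s\coc(g)}\]
converges for $s>\beta$ and diverges for $s=\beta$. Let $\mu$ be a weak limit point, as $s\to\beta+$, of the probability measures
\[\frac1{\mathcal{P}(s)}\sum_{g\in\G_x^X}f(g)\kappa(\coc(g))e^{-s\coc(g)}\delta_{\en(g)}\]
on $X$. The terms with $f_0(g)<e^{-\alpha\coc(g)/2}$ contribute a bounded amount to $\mathcal{P}(s)$, by the choice of $N$. So they do not affect the limit, and neither does any finite set of terms.

Let $U\in\pG$ have range in $O$, and let $\varphi\ge0$ be continuous with compact support in $\en(U)$. The map $g\mapsto Ug$ is an injection from the set of vertices with target in $U^{-1}(\supp\varphi)$ into $\G_x^X$. Consider such vertices with $f_0(g)\ge e^{-\alpha\coc(g)/2}$. As $\coc(g)\to\infty$, we have $f(Ug)/f(g)\to1$ by Lemma~\ref{lem:cayley}(1), and also $\kappa(\coc(Ug))/\kappa(\coc(g))\to1$. Consequently,
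\[\int\varphi\,d\mu\ge\int\varphi(Uy)e^{-\beta\coc(U,y)}\,d\mu(y).\]
Taking $U$ defined near a point of $\supp\mu$, we get $\mu(O)>0$. If also $\be(U)\subset O$, then the same inequality for $U^{-1}$ shows that equality holds. So $\mu|_O$ is conformal for $\G|_O$, and it extends to $\G$.

Thus all series $\sum_gf_0(g)^Ne^{-s\coc(g)}$ as above have the same critical exponent. The indicator of $C$ lies between two functions of the form $f_0^N$, which proves the statement on the critical exponent.

The set $\M(\coc)$ is convex and metrizable, and it is compact by Lemma~\ref{lem:compact}. If $\mu_1,\mu_2$ are conformal, then their densities with respect to $\mu_1+\mu_2$ are $\G$-invariant, so their minimum is conformal or zero. Hence the cone over $\M(\coc)$ is a lattice, that is, $\M(\coc)$ is a Choquet simplex.
\end{proof}

The number $\beta$ is called the \emph{exponent} of $\coc$; it is the entropy of~\cite{nek:measure}.

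\section{Bounded distortion}
\label{s:bounded}

In this section and the next one $\coc$ is a Busemann cocycle of bounded distortion, $\beta$ is its exponent, and $\mu\in\M(\coc)$. By~\eqref{eq:upper} the functions $L^n1$ are uniformly bounded.

\subsection{The eigenfunction}

The weights $k_i$ vanish in places, so we first discard the words on which they are too small. A word $w=i_1\ldots i_n$ is \emph{$r$-good at $x\in Y$} if $k_{i_j}(x_{j-1})\ge\sqrt{\lambda^{j-1}r}$ for all $j$.

\begin{lemma}
\label{lem:good}
The following holds for all small $r>0$, with constants independent of $x$, $n$, and $r$.
\begin{enumerate}
\item The sum of $\ell_w(x)$ over the words of length $n$ that are not $r$-good at $x$ is at most $c\sqrt r$.
\item If $w$ is $r$-good at $x$, $y\in Y$, and $|x-y|\le r$, then $k_w(y)>0$,
\[|\ln k_w(y)-\ln k_w(x)|\le c\sqrt r,\qquad\text{and}\qquad\ell_w(x)\le c\,\ell_w(y).\]
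\end{enumerate}
\end{lemma}

\begin{proof}
The words violating the $j$th inequality contribute at most
\[\|L^{j-1}1\|_\infty\cdot c|I|\sqrt{\lambda^{j-1}r}\cdot\|L^{n-j}1\|_\infty.\]
Summing over $j$ gives (1). In (2) we see by induction on $j$ that $y_{j-1}$ is defined, that $|x_{j-1}-y_{j-1}|\le\lambda^{j-1}r$, and that
\[\left|\frac{k_{i_j}(y_{j-1})}{k_{i_j}(x_{j-1})}-1\right|\le c\sqrt{\lambda^{j-1}r}\le\frac12.\]
Multiplying these estimates gives the first inequality. The second one follows from it by bounded distortion.
\end{proof}

\begin{proposition}
\label{pr:eigen}
There is a continuous function $h>0$ on $Y$ such that $Lh=h$.
\end{proposition}

\begin{proof}
We first bound $L^n1$ from below. Choose $z_n\in Y$ with $L^n1(z_n)\ge1$. By Lemma~\ref{lem:good} there is $r>0$ such that $L^n1\ge c^{-1}$ on $B(z_n,r)\cap Y$ for all $n$. By Proposition~\ref{pr:system}(2) and compactness, every $x\in Y$ is mapped into every ball of radius $r$ centered in $Y$ by some $F_w$ with $\ell_w(x)\ge c^{-1}$. Hence $L^{n+m}1(x)\ge c^{-1}$ for some $m$. As $L^{n+m}1=L^n(L^m1)\le cL^n1$, the functions $L^n1$ are uniformly bounded away from zero.

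Define
\[\overline h(x)=\limsup_{n\to\infty,\ y\to x}L^n1(y),\qquad\underline h(x)=\liminf_{n\to\infty,\ y\to x}L^n1(y).\]
Both functions lie between positive constants, $\overline h$ is upper semicontinuous, and $\underline h$ is lower semicontinuous. Since the weights $\ell_i$ are continuous, the equality $L^{n+1}1=L(L^n1)$ implies $\overline h\le L\overline h$ and $\underline h\ge L\underline h$.

The ratio $\overline h/\underline h$ is upper semicontinuous, so it attains its maximum $M$ on a non-empty closed set. At a point $x$ of this set
\[M\underline h(x)=\overline h(x)\le\sum_i\ell_i(x)\overline h(F_ix)\le M\sum_i\ell_i(x)\underline h(F_ix)\le M\underline h(x).\]
So equality holds throughout, and $F_ix$ belongs to the set whenever $k_i(x)>0$. By (I) we have $\overline h=M\underline h$ everywhere. This function is both upper and lower semicontinuous, and the displayed equalities say that it is fixed by $L$.
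\end{proof}

\subsection{Measures on paths}

The functions $q_i(x)=\ell_i(x)h(F_ix)/h(x)$ are continuous on $Y$ and add up to $1$. They define a Markov chain on $Y$. Its paths starting at $x$ are distributed according to the probability measure $P_x$ on $I^\N$ given on cylinders by
\[P_x[w]=\ell_w(x)h(F_wx)/h(x).\]

\begin{proposition}
\label{pr:tv}
The map $x\mapsto P_x$ is continuous in the total variation norm. Moreover, for every $\epsilon>0$ there is $r>0$ with the following property. If $x,y\in Y$ and $|x-y|\le r$, then there is a set $\Omega\subset I^\N$ with $P_x(\Omega)\ge1-\epsilon$ such that all prefixes $w$ of its elements satisfy
\[k_w(x)>0,\qquad k_w(y)>0,\qquad|\coc_w(x)-\coc_w(y)|\le\epsilon.\]
\end{proposition}

\begin{proof}
Let $\Omega_{x,r}$ be the set of sequences all of whose prefixes are $r$-good at $x$. By Lemma~\ref{lem:good} we have $P_x(\Omega_{x,r})\ge1-c\sqrt r$, and the restriction of $P_x$ to $\Omega_{x,r}$ is at most $cP_y$ whenever $|x-y|\le r$. Let $\overline P=\sum_j2^{-j}P_{z_j}$, where $z_1,z_2,\ldots$ is dense in $Y$. Letting $r\to0$, we see that every $P_x$ is absolutely continuous with respect to $\overline P$.

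The conditional expectation of $dP_x/d\overline P$ on the cylinders of length $n$ depends continuously on $x$ in $L^1(\overline P)$, since the numbers $P_x[w]$ do. By the martingale convergence theorem, $x\mapsto dP_x/d\overline P\in L^1(\overline P)$ is a pointwise limit of continuous maps. By Baire's theorem it has a point of continuity. In other words, the upper semicontinuous function
\[o(x)=\limsup_{y,y'\to x}\|P_y-P_{y'}\|\]
vanishes somewhere. Conditioning on the first letter gives
\[\|P_y-P_{y'}\|=\sum_i\|q_i(y)P_{F_iy}-q_i(y')P_{F_iy'}\|,\]
hence $o(x)\le\sum_iq_i(x)o(F_ix)$. Applying (I) to the set where $o$ is maximal, we conclude that $o$ is constant. So $o=0$, which proves the first statement.

Fix a small $\eta>0$, and consider the words $w$ with $|P_y[w]-P_x[w]|>\eta P_x[w]$ that have no proper prefix with this property. Their cylinders are disjoint, so their union has $P_x$-measure at most $\|P_x-P_y\|/\eta$. Let $\Omega$ be the complement of this union in $\Omega_{x,r}$. For prefixes of its elements
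\[\beta(\coc_w(x)-\coc_w(y))=\ln\frac{P_y[w]}{P_x[w]}-\ln\frac{k_w(y)}{k_w(x)}-\ln\frac{h(F_wy)h(x)}{h(F_wx)h(y)}.\]
The first term is $O(\eta)$, and the other two tend to zero with $r$, uniformly in $x,y,w$. It remains to choose $\eta$ and then $r$ small enough.
\end{proof}

Recall that a continuous function $\phi$ satisfies \emph{Bowen's condition} for a map $T$ if there is $\epsilon>0$ such that the sums $\sum_{j<n}(\phi(T^jx)-\phi(T^jy))$ are uniformly bounded over all $n,x,y$ with $|T^jx-T^jy|\le\epsilon$ for $j<n$.

\begin{corollary}
\label{cor:walters}
Let $T$ be a positively expansive, topologically exact local homeomorphism of a compact metric space. Let $\phi$ satisfy Bowen's condition, and put $\mathcal{L}f(x)=\sum_{Ty=x}e^{\phi(y)}f(y)$. Then there are $\rho>0$, a probability measure $\mu$, and a continuous function $h>0$ such that $\mathcal{L}h=\rho h$ and $\rho^{-n}\mathcal{L}^nf\to h\int f\,d\mu$ uniformly for every continuous $f$.
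\end{corollary}

\begin{proof}
By~\cite{reddy} we may assume that $T$ expands small distances. The Schauder-Tychonoff theorem gives $\mu$ and $\rho$ with $\mathcal{L}^*\mu=\rho\mu$, and $\mu$ has full support by exactness. Let $F_i$ be contracting inverse branches of $T$ whose ranges are small and cover the space. Let $p_i$ be a subordinate Lipschitz partition of unity. Put $k_i=p_i\circ F_i$, $a=1$, $\beta=1$, and $\coc_i=\ln\rho-\phi\circ F_i$. Then $L=\rho^{-1}\mathcal{L}$.

The proofs of~\eqref{eq:upper} and of the results of this section use only the following: properties (1) and (2) of Proposition~\ref{pr:system}, conformality under the maps $F_i$ of a measure of full support, $\beta>0$, and boundedness of $D(n)$. All of these hold here. We get a continuous eigenfunction $h$, which we scale so that $\int h\,d\mu=1$. By Proposition~\ref{pr:tv}, for continuous $f$ the functions $A^nf$, where $Af=h^{-1}L(hf)$, are equicontinuous.

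The rest is the usual argument. The maxima of $A^nf$ decrease to a limit $m$. A uniform limit $f_*$ of a subsequence satisfies $\max A^lf_*=m$ for all $l\geq0$. So $f_*=m$ on a set of the form $T^{-l}(z_l)$ for every $l$, and $f_*=m$ everywhere by exactness. Hence $A^nf\to m$, and $m=\int fh\,d\mu$.
\end{proof}

\section{Growth and uniqueness}
\label{s:growth}

\subsection{A renewal theorem}

Let $E$ be the group of numbers $\theta\in\R$ such that $e^{i\theta\coc(g)}=v(\en(g))/v(\be(g))$ for some continuous function $v$ from $\G^{(0)}$ to the unit circle. The product of $\theta\in E$ and any period belongs to $2\pi\Z$. By Proposition~\ref{pr:system}(4) there is a positive period, so $E$ is discrete.

\begin{defi}
If $E=\{0\}$, we call $\coc$ \emph{non-arithmetic} and put $\Lambda=\R$. Otherwise $E=(2\pi/\tau)\Z$ for some $\tau>0$, called the \emph{span} of $\coc$, and we put $\Lambda=\tau\Z$.
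\end{defi}

For example, $\coc$ is non-arithmetic if its periods generate a dense subgroup of $\R$. In both cases we fix a continuous map $u:\G^{(0)}\arr\R/\Lambda$ such that
\[\coc(g)\equiv u(\en(g))-u(\be(g))\pmod\Lambda.\]
For a coset $\sigma\in\R/\Lambda$, the expression $\int_\sigma\psi(t)\,dt$ denotes the Lebesgue integral over $\R$ in the non-arithmetic case, and $\tau\sum_{t\in\sigma}\psi(t)$ in the arithmetic case.

Scale $h$ so that $\pi=ah\mu$ is a probability measure. Its support is $Y$, and by~\eqref{eq:upper} it is stationary for the Markov chain. Put $\overline\coc=\int\sum_iq_i\coc_i\,d\pi$, and define an operator on functions on $Y\times\R$ by
\[\cQ\Theta(x,t)=\sum_iq_i(x)\Theta(F_ix,t+\coc_i(x)).\]

\begin{proposition}
\label{pr:renewal}
Let $\Phi:Y\times\R\arr\R$ be continuous with compact support. Then $H=\sum_{n\ge0}\cQ^n\Phi$ is bounded, and $H(x,t)-\eta(t-u(x))\to0$ as $t\to-\infty$, uniformly in $x$, where
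\[\eta(\sigma)=\frac1{\overline\coc}\int_Y\int_{\sigma+u(y)}\Phi(y,t)\,dt\,d\pi(y),\qquad\sigma\in\R/\Lambda.\]
\end{proposition}

\begin{proof}
The value $H(x,t)$ is the $P_x$-expectation of $\sum_w\Phi(F_wx,t+\coc_w(x))$, where $w$ runs through the prefixes of the path. As $\coc_i\ge1$, this sum has a bounded number of non-zero terms. So $H$ is bounded and vanishes for large $t$. By Proposition~\ref{pr:tv} it is uniformly continuous. We also have $H-\cQ H=\Phi$.

If $\Theta$ is bounded, continuous, and zero for large $t$, then stationarity of $\pi$ gives
\begin{equation}\label{eq:flux}
\int_Y\int_{-R}^\infty(\Theta-\cQ\Theta)\,dt\,d\pi=\int_Y\sum_iq_i(x)\int_0^{\coc_i(x)}\Theta(F_ix,t-R)\,dt\,d\pi(x).
\end{equation}
Apply this to $\Theta=H^2$, for which the right-hand side is non-negative. It follows that the function
\[V(x,t)=\sum_iq_i(x)\bigl(H(F_ix,t+\coc_i(x))-H(x,t)\bigr)^2=\cQ(H^2)-H^2+2H\Phi\]
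is integrable over $Y\times\R$ with respect to $d\pi\,dt$.

Let $R_n\to\infty$. After passing to a subsequence, $R_n\to\sigma_0$ in $\R/\Lambda$, and $H(x,t-R_n)$ converges locally uniformly to a function $H_\infty$. It is enough to show that $H_\infty(x,t)=\eta(t-\sigma_0-u(x))$. Since $V$ is integrable and $\pi$ has full support, we have
\begin{equation}\label{eq:invariant}
H_\infty(\en(g),t+\coc(g))=H_\infty(\be(g),t)
\end{equation}
for all admissible germs $g$. By Proposition~\ref{pr:system}(3) this holds for all $g\in\G|_Y$.

Let $\tau_1>0$ be a period at a point of $O$. By~\eqref{eq:invariant}, $H_\infty(x,\cdot)$ is $\tau_1$-periodic for $x$ in the orbit of this point, hence for all $x\in Y$. Its Fourier coefficient $v_\theta(x)$ at a frequency $\theta$ satisfies $v_\theta(\en(g))=e^{-i\theta\coc(g)}v_\theta(\be(g))$. By minimality $|v_\theta|$ is constant. If it is not zero, then $\theta\in E$, because the same formula extends $v_\theta$ continuously from $O$ to $\G^{(0)}$. Therefore $H_\infty$ is $\Lambda$-periodic in $t$. Now $H_\infty(x,t+u(x))$ is constant along orbits, so it does not depend on $x$. We get
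\[H_\infty(x,t)=\zeta(t-\sigma_0-u(x))\]
for a continuous function $\zeta$ on $\R/\Lambda$.

To find $\zeta$, take a continuous function $\psi$ on $\R/\Lambda$ and put $\Psi(x,t)=\psi(t-u(x))$. Then $\Psi H-\cQ(\Psi H)=\Psi\Phi$. Apply~\eqref{eq:flux} to $\Theta=\Psi H$ and $R=R_n+r$, let $n\to\infty$, and average over $r\in\R/\Lambda$. The result is
\[\int_Y\int_\R\Psi\Phi\,dt\,d\pi=\overline\coc\int_{\R/\Lambda}\psi\zeta,\]
where the last integral is taken with respect to the Haar probability measure. By the definition of $\eta$, the left-hand side is $\overline\coc\int_{\R/\Lambda}\psi\eta$. Hence $\zeta=\eta$.
\end{proof}

\subsection{The asymptotic formula}

\begin{theorem}
\label{th:main}
Let $\coc$ be a Busemann cocycle of bounded distortion on a minimal hyperbolic groupoid. Then it has a unique normalized conformal measure $\mu$. For every $x\in X$ there is a Radon measure $\mu_x$ on $\half$, with support equal to $\partial\G_x$, such that
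\begin{multline}\label{eq:main}
e^{-\beta R}\sum_{g\in\G_x^X}f(g)\varphi(\en(g),\coc(g)-R)=\\
\int f\,d\mu_x\cdot\int_O\int_{u(y)-u(x)-R}\varphi(y,t)e^{\beta t}\,dt\,d\mu(y)+o(1)
\end{multline}
as $R\to\infty$, for all compactly supported continuous functions $f$ on $\half$ and $\varphi$ on $O\times\R$.
\end{theorem}

\begin{proof}
The operator $\cQ$ does not depend on the choice of $\mu\in\M(\coc)$, so neither does the function $\eta$ in Proposition~\ref{pr:renewal}. The mean of $\eta$ is $\overline\coc^{\,-1}\iint\Phi\,dt\,d\pi$. As $\Phi$ is arbitrary, this determines $\pi$ up to a scalar. Hence it determines $\mu$.

Suppose at first that $f$ is Lipschitz. All sums below are over the vertices $g$ with $\en(g)\in O$. For such a vertex put
\[J(g)=e^{-\beta\coc(g)}h(\en(g)),\qquad\widehat f(g)=a(\en(g))\sum_ip_i(\en(g))\bigl(f(g)-f(F_i^{-1}g)\bigr).\]
If $p_i(\en(g))>0$, then $F_i^{-1}g$ is again a vertex with target in $O$, by Proposition~\ref{pr:system}(1). By Lemma~\ref{lem:cayley}(1), $\widehat f$ vanishes outside a compact subset of $\half$, and $|\widehat f(g)|\le ce^{-\alpha\coc(g)}$. So $\sum_g|\widehat f(g)|J(g)<\infty$ by Theorem~\ref{th:existence}.

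Let $\Phi(y,t)=\varphi(y,t)e^{\beta t}/(a(y)h(y))$, and let $H$ and $\eta$ be as in Proposition~\ref{pr:renewal}. Write $\Theta[g]$ for $\Theta(\en(g),\coc(g)-R)$. The left-hand side of~\eqref{eq:main} is
\begin{equation}\label{eq:parts}
\sum_gf(g)a(\en(g))J(g)\Phi[g]=\sum_g\widehat f(g)J(g)H[g].
\end{equation}
To check this equality, substitute $\Phi=H-\cQ H$ and use
\[a(\en(g))J(g)q_i(\en(g))=(ap_i)(\en(F_ig))\,J(F_ig).\]
Then replace $F_ig$ by $g$ in the terms coming from $\cQ H$. All the sums are finite, by Lemma~\ref{lem:cayley}(2).

We have $\coc(g)-u(\en(g))\equiv-u(x)$. So $H[g]-\eta(-u(x)-R)\to0$ for every $g$, and this difference is uniformly bounded. By dominated convergence,~\eqref{eq:parts} is equal to
\[\eta(-u(x)-R)\sum_g\widehat f(g)J(g)+o(1).\]
This is~\eqref{eq:main}, with $\int f\,d\mu_x=\overline\coc^{\,-1}\sum_g\widehat f(g)J(g)$.

Choose $\varphi\ge0$ for which $\eta$ is strictly positive. Then~\eqref{eq:main} shows that this linear functional of $f$ is positive, so it does define a Radon measure. Approximating from above and from below by Lipschitz functions, we extend~\eqref{eq:main} to all continuous compactly supported $f$. Taking for $f$ the indicator of a vertex shows that $\mu_x$ is carried by $\partial\G_x$.

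Finally, let $f\ge0$ be Lipschitz and at least $1$ near a point $\xi\in\partial\G_x$. By (M) and Lemma~\ref{lem:cayley} there are vertices $g_0$ arbitrarily close to $\xi$ with $y_0=\en(g_0)\in O$ and with $\coc(g_0)$ arbitrarily large. If $k_w(y_0)>0$, then $d(g_0,F_wg_0)\le c\sum_{j\ge0}e^{-\alpha(\coc(g_0)+j)}$. So we may assume that $f(F_wg_0)\ge1$ for all such $w$. For every vertex $g$
\[a(y_0)\sum_{w\,:\,F_wg_0=g}k_w(y_0)\le a(\en(g)).\]
Indeed, consider the random walk from $g$ that moves from $g'$ to $F_i^{-1}g'$ with probability $p_i(\en(g'))$. It visits $g_0$ at most once, since $\coc$ decreases along it. By Proposition~\ref{pr:system}(1), the left-hand side is $a(\en(g))$ times the probability of such a visit. Since
\[J(g_0)H[g_0]=\sum_wk_w(y_0)J(F_wg_0)\Phi[F_wg_0],\]
the left-hand side of~\eqref{eq:parts} is at least $a(y_0)J(g_0)H[g_0]$. Letting $R\to\infty$ gives $\overline\coc\int f\,d\mu_x\ge a(y_0)J(g_0)>0$.
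\end{proof}

\begin{corollary}
Let $C\subset\half$ be a compact set and let $W$ be a Borel set with closure in $O$. Suppose that their boundaries are null for $\mu_x$ and $\mu$, respectively. If $\coc$ is non-arithmetic, then
\[\lim_{R\to\infty}e^{-\beta R}\,\#\{g\in C\cap\G_x\;:\;\en(g)\in W,\ \coc(g)\le R\}=\frac{\mu_x(C)\mu(W)}\beta.\]
If $\coc$ is integer-valued and has span $1$, then
\[\lim_{n\to\infty}e^{-\beta n}\,\#\{g\in C\cap\G_x\;:\;\en(g)\in W,\ \coc(g)=n\}=\mu_x(C)\mu(W).\]
\end{corollary}

\begin{proof}
In both cases~\eqref{eq:main} is a statement of vague convergence of measures on $\half\times O\times\R$; in the second case we take $u=0$ and $R=n$. This gives the second formula, and the analogue of the first one for each window $R-N<\coc(g)\le R$. It also bounds the count in the window $R-1<\coc(g)\le R$ by $ce^{\beta R}$ for all $R$. So the vertices with $\coc(g)\le R-N$ contribute at most $ce^{-\beta N}$ to the first limit, and we let $N\to\infty$.
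\end{proof}

Integrating~\eqref{eq:main} against $e^{-(s-\beta)R}\,dR$ shows that
\[\lim_{s\to\beta+}(s-\beta)\sum_{g\in\G_x^X}f(g)\phi(\en(g))e^{-s\coc(g)}=\int f\,d\mu_x\int\phi\,d\mu\]
for continuous $\phi$ with compact support in $O$. Thus $\mu_x$ is the Patterson-Sullivan measure constructed in~\cite{nek:measure}, and no subsequence is needed in its definition.

\section{Unbounded distortion}
\label{s:unbounded}

\subsection{Almost invariant functions}

For a function $\psi$ on $\G^{(0)}$ write $\nabla\psi(g)=\psi(\en(g))-\psi(\be(g))$. If $\mu$ is conformal of exponent $\beta$ for $\coc$, and $\phi>0$ is continuous, then $\phi\mu$ is conformal of exponent $\beta$ for $\coc-\beta^{-1}\nabla\ln\phi$.

Fix a Busemann cocycle $\coc_0$ and a non-decreasing unbounded function $\varpi:\N\arr[0,\infty)$. We say that a cocycle $\coc$ is a \emph{$\varpi$-perturbation} of $\coc_0$ if the two cocycles agree on all germs with $\be(g)=\en(g)$, and for every compact $Q\subset\G$ there is $c$ such that
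\[|\coc(g)-\coc_0(g)|\le\varpi(n)+c\qquad\text{for all $n$ and all $g\in Q^n$.}\]
Decreasing $\varpi$, we may assume that $\varpi(n)\le\sqrt n$. Then $\coc$ is a Busemann cocycle. It has the same exponent as $\coc_0$, by Lemma~\ref{lem:cayley}(2) and Theorem~\ref{th:existence}. If $\coc_0$ has bounded distortion, then the distortion of $\coc$ on any contracting family is at most $2\varpi(n)+O(1)$.

An \emph{exhaustion} is an increasing sequence of compact sets $Q_k=Q_k^{-1}\subset\G$ such that every compact set is contained in one of them.

\begin{lemma}
\label{lem:sum}
For any numbers $J_k>0$ there are $\delta_k>0$ with the following property. If $Q_k$ is an exhaustion, and $\psi_k$ are continuous functions with $|\psi_k|\le J_k$ everywhere and $|\nabla\psi_k|\le\delta_k$ on $Q_k$, then $\coc_0+\sum_k\nabla\psi_k$ is a $\varpi$-perturbation of $\coc_0$.
\end{lemma}

\begin{proof}
Choose $n_1<n_2<\ldots$ with $\varpi(n_k)\ge2(J_1+\cdots+J_k)$, and put $\delta_k=2^{-k}/n_k$. The series converges uniformly on compact sets. Let $Q\subset Q_{k_0}$ and $g\in Q^n$. The terms with $n_k\le n$ contribute at most $\varpi(n)$, and the terms with $k<k_0$ contribute at most a constant. Each of the remaining terms is at most $n\delta_k\le2^{-k}$ in absolute value.
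\end{proof}

\begin{lemma}
\label{lem:urysohn}
Let $Q=Q^{-1}\subset\G$ be compact. Let $A,B\subset\G^{(0)}$ be disjoint compact sets that are not connected by any product of at most $N$ elements of $Q$. Then there is a continuous function $t:\G^{(0)}\arr[0,1]$, equal to $1$ on $A$ and to $0$ on $B$, such that $|\nabla t|\le1/N$ on $Q$.
\end{lemma}

\begin{proof}
Let $B_r$ be the compact set of points reachable from $B$ by at most $r$ elements of $Q$. Choose successively compactly supported continuous functions $t_1,\ldots,t_N$ with values in $[0,1]$ and with $\supp t_r\cap B_{N-r+1}=\emptyset$, as follows. The function $t_1$ is equal to $1$ on $A$. The function $t_{r+1}$ is equal to $1$ on $\supp t_r$ and at the targets of all elements of $Q$ with origin in $\supp t_r$; these points form a compact set disjoint from $B_{N-r}$. Then $t_{r+1}(\en(q))\ge t_r(\be(q))$ for $q\in Q$. So $t=(t_1+\cdots+t_N)/N$ satisfies $\nabla t\ge-1/N$ on $Q$, and the other inequality follows from $Q=Q^{-1}$.
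\end{proof}

A \emph{standard simplex} is the convex hull of the standard basis $e_1,\ldots,e_m$ of $\R^m$, with the $\ell^1$-norm $|\cdot|_1$.

\begin{lemma}
\label{lem:spin}
Suppose that $\M(\coc_0)=\{\mu_0\}$. Let $Q\subset\G$ be compact, $\epsilon>0$, and $m\ge1$. There are continuous maps $s$ from $\G^{(0)}$ to the standard simplex in $\R^m$ with the following properties. The coordinates $s^j$ are positive, and $|\nabla\ln s^j|\le\epsilon$ on $Q$. The image of $a\mu_0$ under $y\mapsto(y,s(y))$ is as close as we wish, in the weak topology, to the product of $a\mu_0$ and the uniform distribution on the vertices.
\end{lemma}

\begin{proof}
We first show that the orbit equivalence relation $\mathcal{R}$ of $\G|_O$ is hyperfinite, that is, an increasing union of Borel equivalence relations $\mathcal{R}_n$ with finite classes. The argument is of the kind used for boundary actions of groups~\cite{marquissabok}. We need two known facts. The tail relation of a countable-to-one Borel map $T$, in which $y\sim y'$ if $T^ny=T^ly'$ for some $n,l$, is hyperfinite~\cite[Corollary~8.2]{djk}. A countable Borel equivalence relation is hyperfinite if each of its classes consists of finitely many classes of a given hyperfinite subrelation~\cite[Proposition~1.3]{jkl}.

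Take the system of Proposition~\ref{pr:system} for $\coc_0$ and order $I$. Define $T:O\arr O$ by $Ty=F_i^{-1}y$, where $i$ is the first index with $p_i(y)>0$. Forward orbits of $T$ lift to paths in the Cayley graphs with steps of bounded length, along which $\coc_0$ drops by at least $1$ at each step. These paths are quasi-geodesics with common constants, and by Lemma~\ref{lem:cayley}(2) they converge to $\omega_x$. So any finite number of them in the same graph pass through one ball of uniformly bounded radius. Such a ball has at most $N_0$ vertices, for a constant $N_0$. Hence among any $N_0+1$ paths two meet, and every $\mathcal{R}$-class consists of at most $N_0$ tail classes. So $\mathcal{R}$ is hyperfinite.

As $\mu_0$ has no atoms, there are $\mathcal{R}_n$-invariant Borel maps $\chi_n:O\arr\{1,\ldots,m\}$ whose level sets have $a\mu_0$-measure $1/m$. For every $g\in\G|_O$ we have $\chi_n(\en(g))=\chi_n(\be(g))$ for large $n$. Therefore every weak$^*$ limit point of the indicators of the sets $\{\chi_n=j\}$ in $L^\infty(a\mu_0)$ is invariant. Uniqueness of $\mu_0$ implies that it is constant, hence equal to $1/m$. So the images of $a\mu_0$ under $y\mapsto(y,e_{\chi_n(y)})$ converge to the required product measure.

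We may assume that $Q=Q^{-1}$. Fix a small $\eta>0$ and $N\geq2/(\eta\epsilon)$. Only finitely many points of $O$ are reachable from a given $y\in O$ by at most $N$ elements of $Q$, and for large $n$ the map $\chi_n$ takes the value $\chi_n(y)$ at all of them. So for large $n$ there are compact sets $A_j\subset\{\chi_n=j\}$, of total $a\mu_0$-measure at least $1-\eta$, no two of which are connected by at most $N$ elements of $Q$. Let $t_j$ be given by Lemma~\ref{lem:urysohn} for $A_j$ and $\bigcup_{i\ne j}A_i$, and put
\[s^j=\frac{t_j+\eta}{\sum_i(t_i+\eta)}.\]
Then $|\nabla\ln s^j|\le2/(N\eta)\le\epsilon$ on $Q$, and $|s-e_j|_1\le2m\eta$ on $A_j$. Taking $\eta$ small and then $n$ large finishes the proof.
\end{proof}

\subsection{Simplices of conformal measures}

\begin{theorem}
\label{th:simplex}
Let $\coc_0$ be a Busemann cocycle with a unique normalized conformal measure, for example one of bounded distortion. For every non-decreasing unbounded function $\varpi$ and every non-empty metrizable Choquet simplex $\Delta$ there is a Busemann cocycle $\coc$ that is a $\varpi$-perturbation of $\coc_0$ and such that $\M(\coc)$ is affinely homeomorphic to $\Delta$.
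\end{theorem}

\begin{proof}
Let $\mu_0$ and $\beta$ be the conformal measure and the exponent of $\coc_0$. By a theorem of Lazar and Lindenstrauss~\cite{lazarlindenstrauss}, $\Delta$ is the inverse limit of standard simplices $\Delta_n\subset\R^{m_n}$, $n\ge1$, under affine maps $A_n:\Delta_{n+1}\arr\Delta_n$. These maps are given by stochastic matrices, so they do not increase $\ell^1$-distances. If we replace them by stochastic matrices $A_n'$ with $\sum\|A_n-A_n'\|<\infty$, the limit does not change: the map $(\tau_n)\mapsto(\lim_lA_n'\cdots A_{l-1}'\tau_l)$ is an affine homeomorphism, whose inverse is given by the symmetric formula. So we may assume that all entries of $A_n$ are positive.

We will choose continuous maps $s_n:\G^{(0)}\arr\Delta_n$ and numbers $c_{n,j}\in[1/2,2]$. For $\sigma\in\Delta_n$ and $\tau=\sum_j\tau^je_j\in\Delta_{n+1}$ define
\[K_n(\sigma,\tau)=m_n\sum_j\frac{\tau^j}{c_{n,j}}\langle\sigma,A_ne_j\rangle,\qquad\phi_n^\tau=K_n(s_n,\tau)\prod_{k=1}^{n-1}K_k(s_k,s_{k+1}).\]
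Put $\phi_0^\tau=1$ and $\Theta_n(\tau)=\phi_n^\tau\mu_0$. The maps $\Theta_n$ are affine, and $\phi_n^\tau=\phi_{n-1}^{s_n}K_n(s_n,\tau)$. The cocycle will be
\[\coc=\coc_0+\sum_{k\ge1}\nabla\psi_k,\qquad\psi_k=-\beta^{-1}\ln K_k(s_k,s_{k+1}).\]
We have $|\psi_k|\le J_k$, where $J_k$ depends only on $A_k$ and $\beta$. Let $\delta_k$ be the corresponding numbers from Lemma~\ref{lem:sum}.

\emph{The inductive step.} Let $n\ge1$. Suppose that $s_k$ and $c_{k,j}$ are chosen for $k<n$, and that the measures $\Theta_{n-1}(\tau)$ are normalized. Choose a finite subset $\cF_{n-1}$ of the unit ball of $C(Y)$. It must contain the previous such subsets, the constant $1$, the first $n$ terms of a fixed dense sequence in the ball, and (if $n>1$) the functions $\langle s_{n-1},v\rangle$ for all vectors $v$ with coordinates $\pm1$. For a signed measure $\xi$ write $\|\xi\|_{n-1}=\max_{f\in\cF_{n-1}}|\int fa\,d\xi|$.

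By Lemma~\ref{lem:compact} and uniqueness of $\mu_0$, there are a compact set $Q_n$ and $\epsilon_n>0$ with the following property. If $\mu'$ is a normalized conformal measure of exponent $\beta$ for a cocycle differing from $\coc_0$ by at most $5\epsilon_n/\beta$ on $Q_n$, then
\begin{equation}\label{eq:stable}
\|\phi_{n-1}^{e_j}\mu'-\Theta_{n-1}(e_j)\|_{n-1}\le2^{-n}\quad\text{for all $j$.}
\end{equation}
Enlarging $Q_n$ and decreasing $\epsilon_n$, we arrange that the sets $Q_n$ form an exhaustion, that $\epsilon_n\le\epsilon_{n-1}/2$, and that $2\epsilon_n/\beta\le\delta_n$.

Now take $s_n$ from Lemma~\ref{lem:spin}, with $|\nabla\ln s_n^j|\le\epsilon_n$ on $Q_n$. As the approximation in that lemma improves, we have for all $f\in C(Y)$ and $\tau\in\Delta_{n+1}$
\begin{align*}
m_n\int f\,\phi_{n-1}^{s_n}\langle s_n,A_n\tau\rangle\,a\,d\mu_0&\arr\int fa\,d\Theta_{n-1}(A_n\tau),\\
m_n\int s_n\,\phi_{n-1}^{s_n}\langle s_n,A_n\tau\rangle\,a\,d\mu_0&\arr A_n\tau.
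\end{align*}
Let $c_{n,j}$ be the left-hand side of the first line for $f=1$ and $\tau=e_j$. Then the measures $\Theta_n(\tau)$ are normalized, and $c_{n,j}\to1$. So we can choose $s_n$ such that $c_{n,j}\in[1/2,2]$ and, for all $\tau\in\Delta_{n+1}$,
\begin{equation}\label{eq:step}
\|\Theta_n(\tau)-\Theta_{n-1}(A_n\tau)\|_{n-1}\le2^{-n},\qquad\left|\int s_na\,d\Theta_n(\tau)-A_n\tau\right|_1\le2^{-n}.
\end{equation}
This completes the step.

The function $K_k$ is bilinear with positive coefficients. Hence on $Q_k$ we have $|\nabla\ln K_k(s_k,\tau)|\le\epsilon_k$ and $|\nabla\psi_k|\le2\epsilon_k/\beta$. By Lemma~\ref{lem:sum}, $\coc$ is a $\varpi$-perturbation of $\coc_0$.

\emph{The map $\Delta\arr\M(\coc)$.} Let $\tau=(\tau_n)\in\Delta$. The measure $\Theta_n(\tau_{n+1})$ is conformal for the cocycle $\coc_0-\beta^{-1}\nabla\ln\phi_n^{\tau_{n+1}}$, and these cocycles converge to $\coc$ uniformly on compact sets. By~\eqref{eq:step} and Lemma~\ref{lem:compact} the measures converge to some $\Theta(\tau)\in\M(\coc)$, and
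\[\|\Theta(\tau)-\Theta_n(\tau_{n+1})\|_n\le2^{-n}.\]
So $\Theta$ is affine and continuous. By the choice of $\cF_n$ and~\eqref{eq:step} we also get $|\int s_na\,d\Theta(\tau)-\tau_n|_1\le2^{1-n}$. If $\Theta(\tau)=\Theta(\tau')$, it follows that $|\tau_l-\tau_l'|_1\le|\tau_n-\tau_n'|_1\le2^{2-n}$ for all $n\ge l$. Hence $\Theta$ is injective.

\emph{Surjectivity.} Let $\mu\in\M(\coc)$ and $n\geq1$. Write $\mu=\phi_{n-1}^{s_n}\mu'$. Then $\mu'$ is conformal for $\coc_0+\sum_{k\ge n}\nabla\psi_k$, and this cocycle differs from $\coc_0$ by at most $4\epsilon_n/\beta$ on $Q_n$. So $s_n^j\mu'=\gamma_j\mu_j'$, where $\gamma_j>0$ and $\mu_j'$ is a normalized measure to which~\eqref{eq:stable} applies. We have $\mu=\sum_j\gamma_j\phi_{n-1}^{e_j}\mu_j'$. Put $\gamma=\sum_j\gamma_j$ and $\sigma_n=\gamma^{-1}\sum_j\gamma_je_j\in\Delta_n$. Then
\[\|\mu-\gamma\Theta_{n-1}(\sigma_n)\|_{n-1}\le2^{-n}\gamma.\]
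Testing on the constant $1$ gives $|1-\gamma|\le2^{-n}\gamma$. Hence $\gamma\le2$ and $\|\mu-\Theta_{n-1}(\sigma_n)\|_{n-1}\le2^{2-n}$. By~\eqref{eq:step}, for $l<n$,
\[\|\mu-\Theta_{l-1}(A_l\cdots A_{n-1}\sigma_n)\|_{l-1}\le2^{2-n}+2^{1-l}.\]
Pass to a subsequence of indices $n$ along which $A_l\cdots A_{n-1}\sigma_n$ converges to some $\tau_l$ for every $l$. Then $\tau=(\tau_l)\in\Delta$ and $\Theta(\tau)=\mu$.
\end{proof}

Suppose that $\G$ carries a Busemann cocycle of bounded distortion, and let $\varpi\ge0$ be non-decreasing. Theorems~\ref{th:main} and~\ref{th:simplex} show that the bound $D(n)\le\varpi(n)+O(1)$ implies uniqueness of the conformal measure if and only if $\varpi$ is bounded. The same is true for the growth estimate.

\begin{proposition}
\label{pr:nogrowth}
Let $\coc_0$ be a Busemann cocycle of bounded distortion with exponent $\beta$, let $x\in X$, and let $\varpi$ be non-decreasing and unbounded. There is a $\varpi$-perturbation $\coc$ of $\coc_0$ that is a Busemann cocycle of exponent $\beta$ and satisfies
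\[\lim_{R\to\infty}e^{-\beta R}\,\#\{g\in C\cap\G_x\;:\;\coc(g)\le R\}=\infty\]
for every compact neighborhood $C\subset\half$ of a point of $\partial\G_x$.
\end{proposition}

\begin{proof}
The orbit of $x$ is countable, and the conformal measure $\mu_0$ has no atoms. So there is a compact set $B\subset O$ of positive measure disjoint from this orbit. By Lemmas~\ref{lem:urysohn} and~\ref{lem:sum} there are continuous functions $t_l:\G^{(0)}\arr[0,1]$, equal to $1$ at $x$ and to $0$ on $B$, such that $\coc=\coc_0+\sum_l\nabla t_l$ is a $\varpi$-perturbation of $\coc_0$.

All terms $\nabla t_l$ are non-positive on $\G_x$. Hence $\coc(g)\le\coc_0(g)-k+1$ for every $g\in\G_x$ whose target lies in the neighborhood $W_k=O\cap\{t_1+\cdots+t_k<1\}$ of $B$. Apply~\eqref{eq:main} to $\coc_0$, with $R+k-1$ in place of $R$. Take $0\le f\le1$ supported in $C$ with $\int f\,d\mu_x>0$, and $\varphi(y,t)=\varphi_1(y)\varphi_2(t)$. Here $0\le\varphi_1\le1$ is supported in $W_k$ and equal to $1$ on $B$, while $0\le\varphi_2\le1$ is a fixed function supported in $(-\infty,0)$ and equal to $1$ on a long interval. It follows that the lower limit in question is at least $ce^{\beta k}$, where $c>0$ does not depend on $k$.
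\end{proof}

\begin{examp}
Let $\G$ be generated by the one-sided full shift $T$ on two letters, and let $\coc_0$ be the cocycle equal to $1$ on the inverse branches of $T$. A cocycle $\coc$ of exponent $\beta$ is determined by the potential $\phi(x)=\beta\coc(T,x)$, and $\M(\coc)$ is the set of fixed points of the dual Ruelle operator of $\phi$ (we take $a=1$). Theorem~\ref{th:simplex} therefore produces continuous potentials with the same periodic sums as the constant $-\ln2$, whose Birkhoff sums have arbitrarily slowly growing variations. Their eigenmeasures form any prescribed metrizable simplex, for example a segment or the Poulsen simplex.
\end{examp}

\begin{thebibliography}{99}

\bibitem{barlesperthame} G.~Barles and B.~Perthame, \emph{Discontinuous solutions of deterministic optimal stopping time problems}, RAIRO Mod\'el. Math. Anal. Num\'er. \textbf{21} (1987), 557--579.

\bibitem{berbee} H.~Berbee, \emph{Uniqueness of Gibbs measures and absorption probabilities}, Ann. Probab. \textbf{17} (1989), 1416--1431.

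\bibitem{bowen} R.~Bowen, \emph{Some systems with unique equilibrium states}, Math. Systems Theory \textbf{8} (1974), 193--202.

\bibitem{bramsonkalikow} M.~Bramson and S.~Kalikow, \emph{Nonuniqueness in $g$-functions}, Israel J. Math. \textbf{84} (1993), 153--160.

\bibitem{cantrell} S.~Cantrell, \emph{Mixing of the Mineyev flow, orbital counting and Poincar\'e series for strongly hyperbolic metrics}, arXiv:2210.11558.

\bibitem{djk} R.~Dougherty, S.~Jackson, and A.~S. Kechris, \emph{The structure of hyperfinite Borel equivalence relations}, Trans. Amer. Math. Soc. \textbf{341} (1994), 193--225.

\bibitem{downarowicz} T.~Downarowicz, \emph{The Choquet simplex of invariant measures for minimal flows}, Israel J. Math. \textbf{74} (1991), 241--256.

\bibitem{jkl} S.~Jackson, A.~S. Kechris, and A.~Louveau, \emph{Countable Borel equivalence relations}, J. Math. Log. \textbf{2} (2002), 1--80.

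\bibitem{jop} A.~Johansson, A.~\"Oberg, and M.~Pollicott, \emph{Continuous eigenfunctions of the transfer operator for Dyson models}, arXiv:2304.04202.

\bibitem{kesten} H.~Kesten, \emph{Renewal theory for functionals of a Markov chain with general state space}, Ann. Probab. \textbf{2} (1974), 355--386.

\bibitem{kumjianrenault} A.~Kumjian and J.~Renault, \emph{KMS states on $C^*$-algebras associated to expansive maps}, Proc. Amer. Math. Soc. \textbf{134} (2006), 2067--2078.

\bibitem{lalley} S.~P. Lalley, \emph{Renewal theorems in symbolic dynamics, with applications to geodesic flows, noneuclidean tessellations and their fractal limits}, Acta Math. \textbf{163} (1989), 1--55.

\bibitem{lazarlindenstrauss} A.~J. Lazar and J.~Lindenstrauss, \emph{Banach spaces whose duals are $L_1$ spaces and their representing matrices}, Acta Math. \textbf{126} (1971), 165--193.

\bibitem{marquissabok} T.~Marquis and M.~Sabok, \emph{Hyperfiniteness of boundary actions of hyperbolic groups}, Math. Ann. \textbf{377} (2020), 1129--1153.

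\bibitem{nek:measure} V.~Nekrashevych, \emph{Hyperbolic groupoids: metric and measure}, Groups Geom. Dyn. \textbf{8} (2014), 883--932; arXiv:1109.4338.

\bibitem{nek:duality} V.~Nekrashevych, \emph{Hyperbolic groupoids and duality}, Mem. Amer. Math. Soc. \textbf{237} (2015), no.~1122; arXiv:1101.5603.

\bibitem{patterson} S.~J. Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. \textbf{136} (1976), 241--273.

\bibitem{pavlov} R.~Pavlov, \emph{On non-uniform specification and uniqueness of the equilibrium state in expansive systems}, Nonlinearity \textbf{32} (2019), 2441--2466.

\bibitem{quas} A.~Quas, \emph{Rigidity of continuous coboundaries}, Bull. London Math. Soc. \textbf{29} (1997), 595--600.

\bibitem{reddy} W.~L. Reddy, \emph{Expanding maps on compact metric spaces}, Topology Appl. \textbf{13} (1982), 327--334.

\bibitem{roblin} T.~Roblin, \emph{Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. \textbf{95} (2003).

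\bibitem{thomsen} K.~Thomsen, \emph{Phase transition in $O_2$}, arXiv:1510.07513.

\bibitem{walters:expand} P.~Walters, \emph{Invariant measures and equilibrium states for some mappings which expand distances}, Trans. Amer. Math. Soc. \textbf{236} (1978), 121--153.

\bibitem{walters:bowen} P.~Walters, \emph{Convergence of the Ruelle operator for a function satisfying Bowen's condition}, Trans. Amer. Math. Soc. \textbf{353} (2001), 327--347.

\bibitem{walters:natural} P.~Walters, \emph{A natural space of functions for the Ruelle operator theorem}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 1323--1348.

\end{thebibliography}

\end{document}
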